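\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
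\numberwithin{equation}{section}

\begin{document}
\title{Large Inertia Groups and Smooth Structures on Quaternionic Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the concordance inertia group of $\Hy P^n$ has $2$-rank at least $c\log n$ for almost all even $n$. The group of concordance classes of smooth structures on $\Hy P^n$ satisfies the same bound for almost all $n$, of either parity. There is an application to free $3$-sphere actions on homotopy spheres. The main tool is a linear bound for the $v_2$-period of homotopy classes in the generalized Moore spectra $S/(2,v_1^j)$.
\end{abstract}

\maketitle

\section{Introduction}

The homotopy $m$-spheres, $m\geq5$, form a finite abelian group $\Theta_m$ \cite{KM63}. Connected sum with $\Sigma\in\Theta_m$ does not alter the homeomorphism type of a closed oriented $m$-manifold $X$, and one asks when it alters the smooth structure. The spheres for which it does not form the inertia group $I(X)$. Asking that the diffeomorphism $X\#\Sigma\to X$ be concordant, or homotopic, to the canonical homeomorphism defines subgroups $I_c(X)\subset I_h(X)\subset I(X)$.

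For quaternionic projective spaces, $I(\Hy P^2)\cong\Z/2$ \cite{KS07}, while $I_c(\Hy P^n)=0$ for $n\leq4$ \cite{AF04} and for $n=5$ \cite{BK22}. Basu and Kasilingam \cite{BK22} proved that $I_c(\Hy P^n)\neq0$ for infinitely many $n$. Their examples come from the classes $\alpha_1\beta_1^r\gamma_t$ at primes $p\geq7$, with $r,t<p$, and account for $O(x^{3/4})$ of the integers $n\leq x$. More recently, Basu and Biswas \cite{BB26} found exotic spheres \emph{outside} $I_c(\Hy P^n)$, for instance when $n\equiv5,10\pmod{18}$. To our knowledge, it was not known whether $I_c(\Hy P^n)$ is non-trivial on a set of positive density, or whether its rank is unbounded. Below, \emph{almost all} means all outside a set of natural density zero. We prove

\begin{thma}
There is a constant $c>0$ such that, for almost all even $n$, the group $I_c(\Hy P^n)$ contains $(\Z/2)^{\lfloor c\log n\rfloor}$. Hence so do $I_h(\Hy P^n)$ and $I(\Hy P^n)$.
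\end{thma}
(cf. Theorem \ref{inertia}).

The statement one would most like is that $I_c(\Hy P^n)\neq0$ for all large $n$. We do not prove this. Theorem A allows an exceptional set of density zero, and it says nothing about odd $n$ (see Remark \ref{odd}).

There is no parity restriction for the group $\CC(\Hy P^n)$ of concordance classes of smooth structures, which was determined for $n\leq5$ in \cite{BK22}.

\begin{thmb}
There is a constant $c>0$ with the following properties.
\begin{itemize}
\item[(a)] For almost all $n$, the group $\CC(\Hy P^n)$ contains $(\Z/2)^{\lfloor c\log n\rfloor}$.
\item[(b)] For almost all odd $n$, at least $n^c$ homotopy $(4n+3)$-spheres, distinct modulo $bP_{4n+4}$, carry a free smooth $\mathbb S^3$-action with orbit space homeomorphic to $\Hy P^n$.
\end{itemize}
\end{thmb}
(cf. Theorems \ref{conc} and \ref{action}).

Free $\mathbb S^3$-actions on spheres outside $bP$ were constructed in dimension $15$ in \cite{BK22}, in certain congruence classes modulo $96$ by Bauer and Quigley \cite{BQ26}, and in certain classes modulo $72$ in \cite{BB26}. The closest result to (a) is the theorem of Hou, Kong and Xu \cite{HKX26} that $\C P^n$ has an exotic smooth structure for almost all $n$. They use beta families at all primes $p\geq5$, whereas we work only at the prime $2$.

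As in \cite{BK18,BK22}, we look for products in the stable stems which are killed by the attaching map of the top cell. Ours are of the form $\eta\sigma\beta$, where $\beta$ is a divided beta element in the sense of \cite{MRW77}. To reach almost all even $n$, we need beta elements whose denominators are proportional to their periods. These are supplied by

\begin{thmc}
There are positive integers $d$ and $m_0$ such that, whenever $N>0$ is divisible by a power of $2$ which is at least $2m_0l$, the group $\pi_{Nd}\,S/(2,v_1^{4l})$ has an element whose $BP$-Hurewicz image is not divisible by $v_1$.
\end{thmc}
(cf. Theorem \ref{period}).

The periodicity theorem \cite{HS98} gives some period for each $l$, and for $l=1$ there is the $v_2^{32}$-self map of \cite{BHHM08}. The point of Theorem C is that the period grows linearly with $l$. At primes $p\geq5$, beta elements with unbounded denominators were constructed by other methods by Oka \cite{Oka83} and Lin \cite{Lin90}. Our proof uses the weight decomposition of a free $\E_2$-algebra, a device which goes back to \cite{Mah77} and \cite{DHS88}. Combining such structures with an Adams filtration is an idea taken from Burklund \cite{Bur22}.

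\subsection{Organisation}
Section \ref{sec2} proves Theorem C and counts the elements it gives in a fixed stem. Section \ref{sec3} shows that the resulting products are independent. Section \ref{sec4} treats inertia groups, Section \ref{sec5} concordance classes, and Section \ref{sec6} free actions.

\subsection{Notation}
Spectra are $2$-local, and $S$ is the sphere spectrum. We write $M=S^0\cup_2e^1$, and $A:\Sigma^8M\to M$ for the Adams map \cite{Ada66}, which induces $v_1^4$ on $BP_*M=BP_*/2$. The cofibre of $A^l$ is $V_l=S/(2,v_1^{4l})$, with boundary map $\partial:V_l\to\Sigma^{8l+1}M$. We fix an extension $\bar\eta:\Sigma M\to S$ of $\eta$, and generators $\nu\in\pi_3S$ and $\sigma\in\pi_7S$. We abbreviate $\Ext^*_{BP_*BP}(BP_*,-)$ to $\Ext^*(-)$.

The \emph{rank} of a finite abelian group $G$ is $\dim_{\F_2}G/2G$. It is at least the rank of any subquotient, and a group of rank $\rho$ contains $(\Z/2)^\rho$. The $2$-adic valuation of $m$ is $\ord(m)$. The spaces $SF$, $F/O$, $Top/O$ and $F/Top$ are as in \cite{MM79}.

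\section{Periodic elements on Moore spectra}\label{sec2}

We begin with a statement about powers in an arbitrary filtered ring. A filtered spectrum is a sequence $\cdots\to R^{w+1}\to R^w\to\cdots$, and filtered spectra are multiplied by Day convolution. Let $P^m=S^{m-1}\cup_2e^m$, with pinch map $\epsilon:P^m\to S^m$.

\begin{proposition}\label{power}
Let $R$ be a filtered $\E_2$-ring, $d\geq2$, and $x\in\pi_d(R^d/R^{d+1})$. Let $k$ be a power of $2$ and $N$ a positive multiple of $2k$. Then $x^N\circ\epsilon:P^{Nd}\to R^{Nd}/R^{Nd+1}$ lifts to $R^{Nd}/R^{Nd+k+1}$.
\end{proposition}

\begin{proof}
We first construct a universal example. Let $S^m(w)$ be the filtered spectrum which corepresents $\pi_mR^w$, and let $\tau:S^m(w)\to S^m(w+1)$ be the canonical map. The class $x$ amounts to a map $y:S^{d-1}(d+1)\to R$ together with a null-homotopy of $y\circ\tau$.

Let $B$ and $B'$ be the free filtered $\E_2$-rings on $S^{d-1}(d+1)$ and $S^{d-1}(d)$. Then $\tau$ induces $B'\to B$ and $y$ induces $B\to R$. The null-homotopy factors the $\E_2$-map $B'\to R$ through the augmentation $B'\to S$. We obtain a map of filtered $\E_1$-rings
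\[
U:=B\wedge_{B'}S\longrightarrow R\wedge_RR=R .
\]
Giving both generators weight one decomposes $U$ as $\bigvee_{N\geq0}U_N$. Put $\Fil^jU_N=U_N^{Nd+j}$. This is a finite filtration, constant for $j\leq0$ and zero for $j>N$. After forgetting filtrations, $B'\to B$ is an equivalence. Hence $\Fil^0U_N\simeq0$ for $N>0$.

On associated graded objects, $\tau$ is zero. The bar construction of a free $\E_2$-algebra is the free $\E_1$-algebra on the suspension \cite[\S5.2.2]{Lur}. Therefore $\gr U\simeq\gr B\wedge S[x]$ as $\E_1$-rings, where $S[x]$ is free on a class of degree $d$ and weight one which maps to the given $x$. By F.~Cohen's calculation \cite[Part III]{CLM76}, the multiplicative spectral sequence of the filtration in mod $2$ homology has
\[
E_1=\F_2[x,y_0,y_1,\dots],
\]
where $y_i$ has weight $2^i$ and degree $2^id-1$. If $\mu$ is a monomial of weight $j$ in the $y_i$, then $x^{N-j}\mu$ has filtration $j$ in $U_N$. The differential $d_r$ preserves weight and raises $j$ by $r$. The $y_i$ are permanent cycles, since they come from $B$, each of whose weight summands lies in a single filtration.

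We claim that
\begin{equation}\label{diff}
E_{2^i}=\F_2[x^{2^i},y_i,y_{i+1},\dots],\qquad d_{2^i}(x^{2^i})=y_i,
\end{equation}
and that the differentials on all other pages vanish. Suppose $E_{2^i}$ is as stated. In weight $2^i$ it has the basis $x^{2^i},y_i$, and the abutment is zero, so $d_{2^i}(x^{2^i})=y_i$. The Leibniz rule gives $E_{2^i+1}=\F_2[x^{2^{i+1}},y_{i+1},\dots]$. All filtrations here are multiples of $2^{i+1}$, so this is also $E_{2^{i+1}}$. The claim follows by induction.

Now let $k=2^a$ and $2k\mid N$, and put $T=\Fil^1U_N/\Fil^{k+1}U_N$. Every class in the spectral sequence of $U_N$ is the source or the target of a differential. So $H_*(T;\F_2)$ has one basis element for each differential with exactly one end in the range $1\leq j\leq k$.

No differential enters this range from $j=0$, because $x^N$ survives to $E_{2k}$. A differential $d_{2^i}$ which leaves the range starts at some $x^{N-j}\mu$, where $\mu$ is a monomial in $y_i,y_{i+1},\dots$, the number $(N-j)/2^i$ is odd, and $1\leq j\leq k<j+2^i$. Since $2^i\mid j$, we have $2^i\mid k$, and therefore $j=k$. As $(N-k)/2^i$ is odd, $2^i=k$ and $\mu=y_a$.

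Thus $H_*(T;\F_2)$ is one-dimensional, in degree $Nd-1$. Since $T$ is a finite $2$-local spectrum, $T\simeq S^{Nd-1}$. We therefore have a cofibre sequence
\[
\Fil^0U_N/\Fil^{k+1}U_N\longrightarrow \Fil^0U_N/\Fil^1U_N=S^{Nd}\stackrel{o}{\longrightarrow}\Sigma T\simeq S^{Nd}.
\]
The map $o$ vanishes in mod $2$ homology, as $x^N$ survives to $E_{2k}$. Its degree is thus even, and $o\circ\epsilon=0$. Hence $\epsilon$ lifts to $\Fil^0U_N/\Fil^{k+1}U_N$, and we compose the lift with $U\to R$.
\end{proof}

Call an element of $\pi_*V_l$ \emph{indivisible} if its Hurewicz image in $BP_*/(2,v_1^{4l})$ is not divisible by $v_1$.

\begin{theorem}\label{period}
There are positive integers $d$ and $m_0$, with $8\mid d$, having the following property. If $k\geq m_0l$ is a power of $2$ and $N$ is a positive multiple of $2k$, then $\pi_{Nd}V_l$ contains an indivisible element.
\end{theorem}

\begin{proof}
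By Burklund's theorem \cite{Bur22}, some finite spectrum $E$ of type $2$ is an $\E_3$-ring. Let $\bar E$ be the fibre of the unit $S\to E$, and $C_k$ the cofibre of $\bar E^{\wedge k}\to S$. The cosimplicial $\E_2$-ring $E^\bullet=E^{\wedge(\bullet+1)}$ satisfies $\Tot_kE^\bullet\simeq C_{k+1}$ \cite[\S2]{MNN17}.

By \cite{HS98}, $E$ has a $v_2$-self map $g$, and any two $v_2$-self maps of a finite spectrum have a common iterate. After replacing $g$ by an iterate, we may assume that $g\wedge1=1\wedge g$ on $E\wedge E$, that the degree $d$ of $g$ is divisible by $8$, and that $g$ induces multiplication by $v_2^{d/6}$ on $K(2)_*E$. Let $x\in\pi_dE$ be the composite of $g$ with the unit. Its two images in $\pi_d(E\wedge E)$ agree.

The Whitehead tower is lax symmetric monoidal, so $R^w=\Tot(\tau_{\geq w}E^\bullet)$ is a filtered $\E_2$-ring. We have $x\in H^0(\pi_dE^\bullet)=\pi_d(R^d/R^{d+1})$. Proposition \ref{power} gives a map
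\[
P^{Nd}\longrightarrow R^{Nd}/R^{Nd+k+1}\longrightarrow\Tot_k(\tau_{[Nd,Nd+k]}E^\bullet).
\]
It lifts to $\Tot_k(\tau_{\geq Nd}E^\bullet)$, because $\Tot_k(\tau_{\geq Nd+k+1}E^\bullet)$ is $(Nd+1)$-connective. The projection of the lift to $\tau_{\geq Nd}E$ is $x^N\circ\epsilon$, since $[P^{Nd},\tau_{\geq Nd}E]=\pi_{Nd}(E)/2$ is detected on the bottom Postnikov section. Passing to $\Tot_kE^\bullet$ and dualizing $P^{Nd}$, we obtain
\[
\phi\in\pi_{Nd}(M\wedge C_{k+1}).
\]
The image of $\phi$ in $\pi_{Nd}(M\wedge E)$ is $\iota\wedge x^N$, where $\iota$ is the bottom cell of $M$.

Let $\phi'$ be the image of $\phi$ in $\pi_{Nd}(M\wedge C_k)$. The map $\bar E\to S$ is zero in $K(2)$-homology. By the K\"unneth theorem, so is $M\wedge\bar E^{\wedge(k+1)}\to M\wedge\bar E^{\wedge k}$. It follows that the $K(2)$-Hurewicz image of $\phi'$ comes from $K(2)_*M$. Projecting to $K(2)_*(M\wedge E)$, into which $K(2)_*M$ injects, shows that it comes from $v_2^{Nd/6}\iota$.

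Say that a spectrum $X$ has exponent at most $e$ if $\bar E^{\wedge e}\wedge X\to X$ is null. The ring $E$ has exponent at most one. Such bounds pass to retracts and add in cofibre sequences. By the thick subcategory theorem \cite{HS98}, $V_1$ has exponent at most some $m_0$. Since $V_l$ is built from $l$ suspensions of $V_1$, it has exponent at most $m_0l\leq k$. Hence $V_l\to V_l\wedge C_k$ has a retraction. Let $f$ be the image of $\phi'$ under
\[
M\wedge C_k\longrightarrow V_l\wedge C_k\longrightarrow V_l .
\]
Its $K(2)$-Hurewicz image is the image of $v_2^{Nd/6}\iota$ in $K(2)_*V_l$. This is non-zero, as $K(2)_*(A)=0$ for degree reasons. The map $BP_*V_l\to K(2)_*V_l$ annihilates multiples of $v_1$, so $f$ is indivisible.
\end{proof}

Linear growth of the period means that each power of $2$ has a fixed positive probability of contributing to a given stem.

\begin{corollary}\label{count}
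There is a constant $c_0>0$ with the following property. Fix $i\geq0$. For almost all even $n$, there are at least $c_0\log n$ integers $l\geq2$ such that $\pi_{4n+8l-8}V_{l+i}$ contains an indivisible element.
\end{corollary}

\begin{proof}
Put $Q=d/4\geq2$, and choose $C$ with $2^C\geq2m_0Q$. Write $1-n/2=u'+Qu$ with $0\leq u'<Q$. Let $u_a\in[0,2^a)$ be the residue of $u$ modulo $2^a$, and put $l_a=u'+Qu_a$. Then $4n+8l_a-8$ is divisible by $2^{a+1}d$.

Consider only those $a$ with $2^{a-C-1}\geq\max(i,1)$. Call $a$ good if $2^{a-C-1}\leq u_a<2^{a-C}$. For good $a$,
\[
Q2^{a-C-1}\leq l_a<Q2^{a-C}\leq 2^a/(2m_0).
\]
So $l_a\geq2$ and $m_0(l_a+i)\leq2^a$, and Theorem \ref{period} applies with $k=2^a$. Distinct good $a$ give distinct $l_a$.

Goodness prescribes the binary digits of $u$ in positions $a-C-1,\dots,a-1$. Given $X$, let $a$ run over the multiples of $C+1$ up to $b=\lfloor\frac12\log_2X\rfloor$. For $u$ uniformly distributed modulo $2^b$, these events are independent, each of probability $2^{-C-1}$. After discarding $O(X^{1/2})$ of the even $n\leq X$, the residue of $u$ modulo $2^b$ is uniformly distributed. By Chebyshev's inequality, all but $o(X)$ of the even $n\leq X$ have at least $b/(2^{C+2}(C+1))$ good values of $a$. This bound does not depend on $i$.
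\end{proof}

\section{Products with the Hopf maps}\label{sec3}

We recall some facts about the Adams--Novikov spectral sequence from \cite{MRW77} and \cite[Chapters 4 and 5]{Rav04}. We have $\Ext^0(BP_*/2)=\F_2[v_1]$. The group $\Ext^0(BP_*)$ is concentrated in degree zero, and $\Ext^1(BP_*)$ is cyclic in each degree. All internal degrees are even, so $d_r=0$ for even $r$. Write
\[
\delta_e:\Ext^s(BP_*/2^e)\to\Ext^{s+1}(BP_*),\qquad
\delta:\Ext^0(BP_*/(2,v_1^\infty))\to\Ext^1(BP_*/2)
\]
for the connecting homomorphisms. Up to odd multiples, $\eta$, $\nu$ and $\sigma$ are represented by $\delta_1(v_1)$, $\delta_2(v_1^2)$ and $\delta_4(g_4)$, where $g_4\in\Ext^0(BP_*/16)$ reduces to $v_1^4$. We denote the mod $2$ reductions of these three classes by $\eta,\nu,\sigma$ as well.

The next lemma is a cohomological form of the familiar action of Adams operations on $\Ext$.

\begin{lemma}\label{coaction}
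Let $a$ and $b$ have cohomological degree one and internal degree zero. There is a bigraded ring homomorphism
\[
\Delta:\Ext^*(BP_*/2)\longrightarrow\Ext^*(BP_*/2)\otimes\F_2[a,b]/(b^2)
\]
with the following properties.
\begin{itemize}
\item[(i)] $\Delta\eta=\eta+v_1a$, $\ \Delta\nu=\nu$, and $\Delta\sigma=\sigma+v_1^4b$.
\item[(ii)] Let $w$ lie in the image of $\delta$ and have internal degree divisible by $4$. If $\beta$ is the mod $2$ reduction of $\delta_1(v_1w)$, then $\Delta\beta=\beta+v_1wa$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\MM$ be the moduli stack of formal groups over $\Z_{(2)}$, and $\omega$ the sheaf of invariant differentials. Graded comodules give quasi-coherent sheaves on $\MM$, and $\Ext$ is sheaf cohomology \cite{Goe08}. In particular, $\Ext^{s,2m}(BP_*/2^e)=H^s(\MM,\omega^m/2^e)$.

Let $\Gamma=\{\pm1\}\times5^{\Z}\subset\Z_{(2)}^\times$. Multiplication by $\gamma\in\Gamma$ is an automorphism of every formal group, and it commutes with all isomorphisms. This defines a map
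\[
\theta:\MM\times B\Gamma\to\MM
\]
for which $\theta^*\omega^m$ is $\omega^m$ with $\gamma$ acting by $\gamma^m$. This action is trivial modulo $2$. We have $H^*(\Gamma;\F_2)=\F_2[a,b]/(b^2)$, with $a$ and $b$ dual to $-1$ and $5$. We define $\Delta$ to be $\theta^*$ followed by the K\"unneth isomorphism.

Suppose that $\Gamma$ acts trivially on a sheaf. Call a class $u$ in its cohomology primitive if $\theta^*u$ is the pullback of $u$ along the projection. Classes in $H^0$ are primitive. Connecting homomorphisms of short exact sequences with trivial action preserve primitivity. In particular, $w$ and $v_1w$ in (ii) are primitive.

Let $u\in\Ext^{s,2m}(BP_*/2^e)$ be primitive, where $\gamma^m\equiv1\pmod{2^e}$ for all $\gamma\in\Gamma$. Lift $u$ to an integral cochain $\tilde u$ on $\MM$. On $\MM\times B\Gamma$, the coboundary of $\tilde u$ is the sum of $d\tilde u$ and, up to sign, the cochain $\gamma\mapsto(\gamma^m-1)\tilde u$. Dividing by $2^e$ and reducing modulo $2$ gives
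\[
\Delta(\delta_eu)=\delta_eu+u\lambda,\qquad \lambda(\gamma)=\frac{\gamma^m-1}{2^e}\bmod2 .
\]
For $m$ odd and $e=1$ we find $\lambda=a$. For $(m,e)=(2,2)$ we find $\lambda=0$. For $(m,e)=(4,4)$ we find $\lambda=b$, since $(5^4-1)/16=39$. These three cases give (i) and (ii).
\end{proof}

\begin{proposition}\label{indep}
Let $n\geq2$ be even and $i\geq0$. Let $\Lambda$ be a finite set of integers $l\geq2$, and for each $l\in\Lambda$ let $f_l\in\pi_{4n+8l-8}V_{l+i}$ be indivisible. Let $Z\subset\pi_{4n-1}S$ be the subgroup generated by the elements
\[
z_l=\sigma\circ\bar\eta\circ A^i\circ\partial f_l .
\]
Then the images of $Z$ in $\pi_{4n-1}S/(\im J+\nu\,\pi_{4n-4}S)$ and of $\eta Z$ in $\pi_{4n}S/\im J$ both have rank at least $|\Lambda|-2$.
\end{proposition}

\begin{proof}
We use the geometric boundary theorem \cite[Theorem 2.3.4]{Rav04}: a map which is zero on $BP$-homology acts on the spectral sequence by the connecting homomorphism of its cofibre sequence. Let $\bar f_l$ be the Hurewicz image of $f_l$. Then $A^i\partial f_l$ is represented by
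\[
w_l=\delta(\bar f_l/v_1^{4l})\in\Ext^{1,4n-8}(BP_*/2).
\]
The element $\bar f_l/v_1^{4l-6}$ has annihilator of order exactly $4l-6$ in $v_1$, so these elements are linearly independent. They have degree $4n+4$. The kernel of $\delta$ is the image of $\F_2[v_1^{\pm1}]$, which is zero in positive degrees. Hence the classes $v_1^6w_l$ are linearly independent, and so are the classes $v_1^5w_l$.

The cofibre of $\bar\eta$ gives an extension of $\Sigma^2BP_*/2$ by $BP_*$. Such extensions are classified by $\Ext^{0,2}(BP_*/2)=\{0,v_1\}$. This one is non-trivial, because its restriction to the bottom cell detects $\eta$. Its connecting homomorphism is therefore $u\mapsto\delta_1(v_1u)$. So $z_l$ has filtration at least $3$, and is represented by a class with mod $2$ reduction $\sigma\beta_l$, where $\beta_l$ is the reduction of $\delta_1(v_1w_l)$. By Lemma \ref{coaction},
\[
\Delta(\sigma\beta_l)=(\sigma+v_1^4b)(\beta_l+v_1w_la),\qquad
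\Delta(\eta\sigma\beta_l)=(\eta+v_1a)\,\Delta(\sigma\beta_l).
\]
The coefficient of $ab$ in the first is $v_1^5w_l$. The coefficient of $a^2b$ in the second is $v_1^6w_l$.

No differential hits filtration $3$. Taking the representative in $\Ext^3(BP_*)$, reducing modulo $2$, applying $\Delta$ and extracting the coefficient of $ab$ therefore defines a homomorphism
\[
e:\Fil^3\pi_{4n-1}S\longrightarrow\Ext^1(BP_*/2),\qquad e(z_l)=v_1^5w_l .
\]
All of $\pi_{4n-4}S$ has filtration at least $2$, so $\nu\,\pi_{4n-4}S\subset\Fil^3$. Since $\Delta\nu=\nu$, the image of this subgroup under $e$ lies in $\nu\cdot\Ext^0(BP_*/2)$, which has dimension at most one in each degree. The image of $J$ is cyclic. Hence $e$ takes $\Fil^3\cap(\im J+\nu\,\pi_{4n-4}S)$ into a space of dimension at most two. This proves the first assertion.

The only differential which can hit filtration $4$ is $d_3$ on the cyclic group $\Ext^{1,4n+2}(BP_*)$. So the coefficient of $a^2b$ defines a homomorphism from $\Fil^4\pi_{4n}S$ to the quotient of $\Ext^1(BP_*/2)$ by a subspace of dimension at most one. It sends $\eta z_l$ to the class of $v_1^6w_l$. Dividing by the cyclic group $\im J$ lowers the rank by at most one more.
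\end{proof}

\section{Inertia groups of quaternionic projective spaces}\label{sec4}

We recall the homotopy theoretic description of the groups in question.

\begin{definition}
Let $X$ be a closed smooth manifold. Then $\CC(X)$ is the set of smooth structures on the underlying topological manifold, up to concordance. Two structures are concordant if they are the ends of a smooth structure on $X\times[0,1]$. The group $I_c(X)$ consists of those $\Sigma$ for which the canonical homeomorphism $X\#\Sigma\to X$ represents the class of $X$ itself.
\end{definition}

For $m=\dim X\geq5$, we have $\CC(X)\cong[X,Top/O]$ and $\Theta_m\cong\pi_m(Top/O)$ \cite{KS77}. The group $I_c(X)$ is the kernel of $q^*:\Theta_m\to\CC(X)$, where $q:X\to S^m$ has degree one \cite[\S2]{BK22}. For a connected complex $X$, we identify $[X,SF]$ with the reduced stable cohomotopy $\tilde\pi^0(X)$, naturally as pointed sets.

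\begin{lemma}\label{smoothing}
Let $X$ be $\Hy P^n$ or $S^{4n}$. Then $[X,Top/O]\to[X,F/O]$ is injective, and its image contains the image of $[X,SF]$. In particular, $\Theta_{4n}\cong\coker J_{4n}$ for $n\geq2$.
\end{lemma}

\begin{proof}
The homotopy groups of $F/Top$ vanish in odd degrees, and are infinite cyclic in positive degrees divisible by $4$ \cite{MM79}. By induction on cells, $[\Sigma X,F/Top]=0$ and $[X,F/Top]$ is torsion-free. The group $[X,SF]$ is finite, so it maps trivially to $[X,F/Top]$. Now use the fibration $Top/O\to F/O\to F/Top$. For the last statement, note that $\Theta_{4n}$ is finite and that $\coker J_{4n}$ is the torsion subgroup of $\pi_{4n}(F/O)$.
\end{proof}

For $s\geq2$, call an even integer $n>2^{s+1}$ \emph{$s$-admissible} if the interval $[\,n-2^{\ord(n)+1},\,n\,]$ contains no multiple of $2^s$. If a large even $n$ is not $s$-admissible, then either $\ord(n)\geq s/2$ or the residue of $n$ modulo $2^s$ is at most $2^{s/2+1}$. So these $n$ have upper density $O(2^{-s/2})$.

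\begin{proposition}\label{vanish}
For each $s\geq2$ there is an integer $i(s)$ such that, for every $s$-admissible $n$, the stable map
\[
(\sigma\circ\bar\eta\circ A^{i(s)})\wedge q:\ \Sigma^{8i(s)+8}M\wedge\Hy P^n\longrightarrow S^{4n}
\]
is null.
\end{proposition}

\begin{proof}
Put $r=2^{s+1}$ and $h=n-2^{\ord(n)+1}$. Consider the quotients
\[
Y=\Hy P^n/\Hy P^{n-r-1}\longrightarrow Y'=\Hy P^n/\Hy P^{h-1}.
\]
It suffices to prove the statement with $Y$ in place of $\Hy P^n$.

Let $L$ be the $K(1)$-local sphere. We use two facts \cite{Mah81,Bou79}. First, $L$ is the fibre of $\psi^3-1$ on the $2$-completion of $KO$. Second, for $X$ finite, a map $M\wedge X\to S$ which becomes null in $L$ is annihilated by a power of $A\wedge1$.

For fixed $r$, there are only finitely many possibilities for the pair $(\Sigma^{-4n}Y,q)$. Indeed, this spectrum has one cell in each of the dimensions $0,-4,\dots,-4r$, and the attaching maps lie in finite groups. It is therefore enough to show, for each admissible $n$, that $\sigma\bar\eta\wedge q$ becomes null in $\Sigma^{4n}L$.

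As $\pi_7KO=0$, the image of $\sigma$ in $\pi_7L$ is the boundary of a $2$-adic multiple of the Bott class in $\pi_8KO$. So it is enough to show that the product of the Bott class with $\bar\eta\wedge q$ lies in the image of $\psi^3-1$. Since $8\mid4n$, periodicity identifies the group containing this product with
\[
G=[\Sigma M\wedge Y,KO].
\]
This identification changes $\psi^3$ by a power of $81$, which acts trivially since $4G=0$.

Let $\xi=H-2\in K^0(\Hy P^n)$, where $H$ is the tautological bundle. The group $\widetilde{KO}{}^0(Y)$ embeds in complex $K$-theory. It has a basis consisting of $\xi^m$ for even $m$ and $2\xi^m$ for odd $m$, where $n-r\leq m\leq n$. Multiplication by $\eta$ annihilates the latter classes. For $t=1,2$, the group $\widetilde{KO}{}^{-t}(Y)$ is the $\F_2$-vector space on the classes $\eta^t\xi^m$ with $m$ even. The same description holds for $Y'$. The class of $q$ corresponds to $\pm\xi^n$, so we must prove that
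\begin{equation}\label{goal}
\bar\eta\,\xi^n\in(\psi^3-1)G .
\end{equation}

We have $\psi^3\xi=\xi(\xi+3)^2$, and hence $\psi^3\xi^m\equiv\xi^m(1+\xi^2)^m$ modulo $2$. Let $m$ be even with $h\leq m\leq n$, and put $m'=m-2^{\ord(m)+1}$. Admissibility gives $m'\geq n-r$. Also $\ord(m')=\ord(m)$. Therefore
\begin{equation}\label{adams}
(\psi^3-1)(\eta^t\xi^{m'})=\eta^t\xi^m+(\text{terms }\eta^t\xi^{m''}\text{ with }m''>m).
\end{equation}
By descending induction on $m$, the image of $\widetilde{KO}{}^{-2}(Y')$ in $\widetilde{KO}{}^{-2}(Y)$ lies in the image of $\psi^3-1$.

Now use the exact sequence
\[
\widetilde{KO}{}^{-2}(Y')\longrightarrow[\Sigma M\wedge Y',KO]\longrightarrow\widetilde{KO}{}^{-1}(Y'),
\]
which commutes with $\psi^3$. By \eqref{adams} with $t=1$ and $m=n$, the class $(\psi^3-1)(\bar\eta\,\xi^h)-\bar\eta\,\xi^n$ maps to zero on the right. It thus comes from $\widetilde{KO}{}^{-2}(Y')$, and its pullback to $Y$ lies in $(\psi^3-1)G$. This proves \eqref{goal}.
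\end{proof}

\begin{proposition}\label{key}
For almost all even $n$, there is a subgroup $Z_n\subset\pi_{4n-1}S$ with the following properties.
\begin{itemize}
\item[(i)] For each $z\in Z_n$, the stable map $z\circ\Sigma^{-1}q:\Sigma^{-1}\Hy P^n\to S$ is null.
\item[(ii)] The images of $Z_n$ in $\pi_{4n-1}S/(\im J+\nu\,\pi_{4n-4}S)$ and of $\eta Z_n$ in $\pi_{4n}S/\im J$ have rank at least $c_0\log n-2$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $s$, and apply Corollary \ref{count} with $i=i(s)$. For almost all even $n$, Proposition \ref{indep} gives a subgroup satisfying (ii). Its generators have the form $z=\sigma\bar\eta A^{i(s)}w$ with $w\in\pi_*M$. The map $z\wedge q$ factors through $(\sigma\bar\eta A^{i(s)})\wedge q$. By Proposition \ref{vanish}, (i) holds if $n$ is $s$-admissible.

Hence the even $n$ for which no $Z_n$ exists have upper density $O(2^{-s/2})$. As $c_0$ does not depend on $s$, we may let $s$ tend to infinity.
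\end{proof}

We regard $Z_n$ as a subgroup of the $2$-primary part of the integral stable stem. Then (i) also holds integrally.

\begin{theorem}\label{inertia}
For almost all even $n$, the group $I_c(\Hy P^n)$ has rank at least $c_0\log n-2$.
\end{theorem}

\begin{proof}
Let $z\in Z_n$, and let $\Sigma\in\Theta_{4n}\cong\coker J_{4n}$ be the class of $\eta z$. By Proposition \ref{key}(i), the composite of $q$ with $\eta z:S^{4n}\to SF$ is null. So $q^*\Sigma$ vanishes in $[\Hy P^n,F/O]$. By Lemma \ref{smoothing}, it vanishes in $[\Hy P^n,Top/O]$, that is, $\Sigma\in I_c(\Hy P^n)$. Proposition \ref{key}(ii) gives the rank.
\end{proof}

The natural map $\C P^{2n}\subset\C P^{2n+1}\to\Hy P^n$ has degree $\pm1$, so $I_c(\Hy P^n)\subset I_c(\C P^{2n})$. This gives the following addition to \cite{BK18}.

\begin{corollary}
For almost all even $n$, the group $I_c(\C P^{2n})$ has rank at least $c_0\log n-2$.
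\end{corollary}

\begin{remark}\label{odd}
The elements constructed here lie in stems congruent to $7$ and $0$ modulo $8$. For odd $n$ one needs elements in stems congruent to $4$, and we have not been able to construct and detect enough of them. The constant $c_0$ is not explicit, because $d$ and $m_0$ come from the periodicity and thick subcategory theorems.
\end{remark}

\section{Smooth structures on quaternionic projective spaces}\label{sec5}

We now use the groups $Z_n$ themselves rather than their $\eta$-multiples. Let $p:S^{4n-1}\to\Hy P^{n-1}$ be the Hopf map, and consider the homomorphism
\[
\Phi:\CC(\Hy P^{n-1})\stackrel{p^*}{\longrightarrow}\Theta_{4n-1}\longrightarrow\pi_{4n-1}(F/O)=\coker J_{4n-1}.
\]

\begin{lemma}\label{image}
For $n\geq3$ as in Proposition \ref{key}, the image of $\Phi$ contains the image of $Z_n$.
\end{lemma}

\begin{proof}
The cofibre sequence $S^{4n-1}\to\Hy P^{n-1}\to\Hy P^n$ gives an exact sequence
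\[
\tilde\pi^0(\Hy P^{n-1})\stackrel{p^*}{\longrightarrow}\tilde\pi^0(S^{4n-1})\longrightarrow\tilde\pi^1(\Hy P^n).
\]
By Proposition \ref{key}(i), each $z\in Z_n$ equals $p^*u$ for some $u\in[\Hy P^{n-1},SF]$. By Lemma \ref{smoothing}, the image of $u$ in $[\Hy P^{n-1},F/O]$ comes from an element of $\CC(\Hy P^{n-1})$. The map $\Phi$ sends this element to the class of $z$.
\end{proof}

\begin{theorem}\label{conc}
For almost all $m$, the group $\CC(\Hy P^m)$ has rank at least $c_0\log m-2$.
\end{theorem}

\begin{proof}
Let $n\geq4$ be as in Proposition \ref{key}. For $m=n-1$, the bound follows from Lemma \ref{image} and Proposition \ref{key}(ii). For $m=n-2$, consider the exact sequence
\[
\Theta_{4n-4}\stackrel{q^*}{\longrightarrow}\CC(\Hy P^{n-1})\longrightarrow\CC(\Hy P^{n-2}).
\]
At the prime $2$, the composite $q\circ p:S^{4n-1}\to S^{4n-4}$ is a multiple of $\nu$. Also $\Theta_{4n-4}\cong\coker J_{4n-4}$. So, at the prime $2$, the map $\Phi\circ q^*$ takes values in the image of $\nu\,\pi_{4n-4}S$. Hence the image of $Z_n$ in $\pi_{4n-1}S/(\im J+\nu\,\pi_{4n-4}S)$ is a subquotient of $\CC(\Hy P^{n-2})$, and Proposition \ref{key}(ii) applies again. The integers $n-1$ and $n-2$ together account for almost all $m$.
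\end{proof}

\section{Smooth free actions of $\mathbb S^3$ on homotopy spheres}\label{sec6}

Pulling back the Hopf bundle to a smoothing of $\Hy P^m$ produces a homotopy sphere with a free smooth $\mathbb S^3$-action. For $m\geq5$, the sphere obtained from $u\in\CC(\Hy P^m)$ is $p^*u\in\Theta_{4m+3}$. This is shown in \cite[\S4]{BK22}, following Brumfiel \cite{Bru71}.

\begin{theorem}\label{action}
For almost all odd $m$, the homotopy $(4m+3)$-spheres which carry a free smooth $\mathbb S^3$-action with orbit space homeomorphic to $\Hy P^m$ include a subgroup whose image in $\Theta_{4m+3}/bP_{4m+4}$ has rank at least $c_0\log m-2$.
\end{theorem}

\begin{proof}
Take $n=m+1$ as in Proposition \ref{key}, and consider the subgroup $p^*\CC(\Hy P^m)$. The map $\Theta_{4m+3}\to\coker J_{4m+3}$ has kernel $bP_{4m+4}$ \cite{KM63}. By Lemma \ref{image}, the image of this subgroup contains the image of $Z_n$. Proposition \ref{key}(ii) gives the rank.
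\end{proof}

Theorems A and B follow from Theorems \ref{inertia}, \ref{conc} and \ref{action}, with any positive $c<c_0\log2$.

\begin{thebibliography}{BHHM08}

\bibitem[Ada66]{Ada66} J.~F.~Adams, {\em On the groups $J(X)$ IV}, Topology \textbf{5} (1966), 21--71.

\bibitem[AF04]{AF04} C.~S.~Aravinda, F.~T.~Farrell, {\em Exotic structures and quaternionic hyperbolic manifolds}, Algebraic groups and arithmetic, Tata Inst. Fund. Res. (2004), 507--524.

\bibitem[BB26]{BB26} S.~Basu, A.~Biswas, {\em Exotic structures on hyperbolic manifolds via the EO-theory of projective spaces}, arXiv:2610.10070.

\bibitem[BK18]{BK18} S.~Basu, R.~Kasilingam, {\em Inertia groups of high dimensional complex projective spaces}, arXiv:1510.02636.

\bibitem[BK22]{BK22} S.~Basu, R.~Kasilingam, {\em Inertia groups and smooth structures on quaternionic projective spaces}, arXiv:1708.06582.

\bibitem[BQ26]{BQ26} T.~Bauer, J.~D.~Quigley, {\em Infinite families of very exotic spheres with free $S^1$- and $S^3$-actions}, arXiv:2603.23241.

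\bibitem[BHHM08]{BHHM08} M.~Behrens, M.~Hill, M.~J.~Hopkins, M.~Mahowald, {\em On the existence of a $v_2^{32}$-self map on $M(1,4)$ at the prime $2$}, arXiv:0710.5426.

\bibitem[Bou79]{Bou79} A.~K.~Bousfield, {\em The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.

\bibitem[Bru71]{Bru71} G.~Brumfiel, {\em Homotopy equivalences of almost smooth manifolds}, Comment. Math. Helv. \textbf{46} (1971), 381--407.

\bibitem[Bur22]{Bur22} R.~Burklund, {\em Multiplicative structures on Moore spectra}, arXiv:2203.14787.

\bibitem[CLM76]{CLM76} F.~R.~Cohen, T.~J.~Lada, J.~P.~May, {\em The homology of iterated loop spaces}, Lecture Notes in Math. \textbf{533}, Springer, 1976.

\bibitem[DHS88]{DHS88} E.~S.~Devinatz, M.~J.~Hopkins, J.~H.~Smith, {\em Nilpotence and stable homotopy theory I}, Ann. of Math. \textbf{128} (1988), 207--241.

\bibitem[Goe08]{Goe08} P.~G.~Goerss, {\em Quasi-coherent sheaves on the moduli stack of formal groups}, arXiv:0802.0996.

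\bibitem[HS98]{HS98} M.~J.~Hopkins, J.~H.~Smith, {\em Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem[HKX26]{HKX26} Y.~Hou, H.~J.~Kong, Z.~Xu, {\em Exotic smooth structures on complex projective spaces}, arXiv:2611.08406.

\bibitem[KM63]{KM63} M.~A.~Kervaire, J.~W.~Milnor, {\em Groups of homotopy spheres I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem[KS77]{KS77} R.~C.~Kirby, L.~C.~Siebenmann, {\em Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Stud. \textbf{88} (1977).

\bibitem[KS07]{KS07} L.~Kramer, S.~Stolz, {\em A diffeomorphism classification of manifolds which are like projective planes}, J. Differential Geom. \textbf{77} (2007), 177--188.

\bibitem[Lin90]{Lin90} J.~Lin, {\em Split ring spectra and second periodicity families in stable homotopy of spheres}, Topology \textbf{29} (1990), 389--407.

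\bibitem[Lur]{Lur} J.~Lurie, {\em Higher algebra}, 2017.

\bibitem[MM79]{MM79} I.~Madsen, R.~J.~Milgram, {\em The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Stud. \textbf{92} (1979).

\bibitem[Mah77]{Mah77} M.~Mahowald, {\em A new infinite family in ${}_2\pi_*^s$}, Topology \textbf{16} (1977), 249--256.

\bibitem[Mah81]{Mah81} M.~Mahowald, {\em $bo$-resolutions}, Pacific J. Math. \textbf{92} (1981), 365--383.

\bibitem[MNN17]{MNN17} A.~Mathew, N.~Naumann, J.~Noel, {\em Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.

\bibitem[MRW77]{MRW77} H.~R.~Miller, D.~C.~Ravenel, W.~S.~Wilson, {\em Periodic phenomena in the Adams--Novikov spectral sequence}, Ann. of Math. \textbf{106} (1977), 469--516.

\bibitem[Oka83]{Oka83} S.~Oka, {\em Small ring spectra and $p$-rank of the stable homotopy of spheres}, Contemp. Math. \textbf{19} (1983), 267--308.

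\bibitem[Rav04]{Rav04} D.~C.~Ravenel, {\em Complex cobordism and stable homotopy groups of spheres}, 2nd edition, AMS Chelsea, 2004.

\end{thebibliography}
\end{document}
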